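\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\lin}{\mathrm{lin}}
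\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\title[Sharp regularity for the strong coupling limit]{The sharp regularity for the strong coupling limit of the Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev regularity at which the Dirac-Klein-Gordon system on $\R^3$, with scalar and vector fields, is approximated by a cubic Dirac equation as the masses of the fields and the coupling constants tend to infinity. For data in $H^s$ with $s\geq\frac32$, the spinors converge in $H^s$, locally uniformly in time, whatever the initial fields. This was known for $s>\frac52$, in a weaker topology. For $1<s<\frac32$ the limit equation is still well posed, but for a dense set of data convergence fails in every $H^r$, $r>0$, on arbitrarily short time intervals. The obstruction is a parametric resonance, which also rules out convergence uniformly in time, at any regularity.
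\end{abstract}

\maketitle

\section{Introduction}

In the relativistic mean-field theory of nuclei \cite{Ring}, a nucleon is described by a Dirac spinor, and the forces acting on it are carried by heavy, strongly coupled meson fields. It is customary to eliminate these fields in favour of a contact interaction, which leads to a cubic Dirac equation. Lampart, Le Treust, Rota Nodari and Sabin \cite{LLRS} justified this step for sufficiently smooth data, and asked whether their result extends to the lower regularities at which the equations are well posed.

In this article we answer that question. The approximation holds down to $H^{3/2}$, endpoint included, and it fails below. The threshold thus lies half a derivative above the critical space $H^1$ of the limit equation. It comes from an instability of the coupled system that the limit equation does not see.

\subsection{Convergence}

Let $\beta$ and $\bm\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be the Dirac matrices, which are Hermitian, anticommute and square to the identity. Let $m\geq0$, $D=-i\bm\alpha\cdot\nabla+m\beta$ and $\Box=\partial_t^2-\Delta$. The spinor $\Psi:\R\times\R^3\to\C^4$ is coupled to a scalar field $S$ of mass $m_\sigma$ and a vector field $(V,\bm\omega)$ of mass $m_\omega$ by
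\begin{equation*}
\left\{\begin{aligned}
&i\partial_t\Psi=D\Psi+(\beta S-\bm\alpha\cdot\bm\omega+V)\Psi,\\
&(\Box+m_\sigma^2)S=-\gamma_\sigma m_\sigma^2\langle\Psi,\beta\Psi\rangle,\\
&(\Box+m_\omega^2)(V,\bm\omega)=\gamma_\omega m_\omega^2\big(|\Psi|^2,\langle\Psi,\bm\alpha\Psi\rangle\big).
\end{aligned}\right.
\end{equation*}
The strong coupling limit is $m_\sigma,m_\omega\to\infty$ with $\gamma_\sigma,\gamma_\omega\geq0$ fixed. To treat all fields at once, we use an index $0\leq j\leq4$ and set
\begin{gather*}
\Phi=(S,-\bm\omega,V),\qquad B=(\beta,\bm\alpha,\mathrm{Id}),\qquad \rho_j(\Psi)=\langle\Psi,B_j\Psi\rangle,\\
(c_j)=(-\gamma_\sigma,-\gamma_\omega,-\gamma_\omega,-\gamma_\omega,\gamma_\omega),\qquad (M_j)=(m_\sigma,m_\omega,m_\omega,m_\omega,m_\omega).
\end{gather*}
The system and its formal limit are then
\begin{gather}
i\partial_t\Psi=D\Psi+(\Phi\cdot B)\Psi,\qquad (\Box+M_j^2)\Phi_j=c_jM_j^2\rho_j(\Psi),\label{eq:dkg}\\
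i\partial_t\Psi_\nl=D\Psi_\nl+\sum_jc_j\rho_j(\Psi_\nl)B_j\Psi_\nl.\label{eq:nld}
\end{gather}
We take initial data $(\Psi_\ini,\Phi_\ini,\dot\Phi_\ini)$ for $(\Psi,\Phi,\partial_t\Phi)$ in
\[
\cD^s=H^s(\R^3,\C^4)\times H^s(\R^3,\R^5)\times H^{s-1}(\R^3,\R^5),
\]
and $\Psi_\nl(0)=\Psi_\ini$. Solutions are required to be continuous in time with values in the space of the data, and to have a spinor in $L^2_{\rm loc}(L^\infty)$. The last condition is automatic for $s>\frac32$. For $s>1$ both problems have unique maximal solutions (Proposition~\ref{prop:exist}), defined on $(-T_{\min},T_{\max})$ and $(-T^\nl_{\min},T^\nl_{\max})$ respectively.

The main theorem of \cite{LLRS} states that, if $s>\frac52$, then
\begin{equation}\label{eq:life}
\liminf_{m_\sigma,m_\omega\to\infty}T_{\min/\max}\geq T^\nl_{\min/\max},
\end{equation}
and $\Psi\to\Psi_\nl$ in $\cC(I,H^{s'})$ for every $0\leq s'<s$ and every compact interval $I\subset(-T^\nl_{\min},T^\nl_{\max})$. Our first result lowers the regularity by a full derivative and removes the loss in the topology.

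\begin{theorem}\label{thm:conv}
Let $s\geq\frac32$, $\gamma_\sigma,\gamma_\omega\geq0$ and $(\Psi_\ini,\Phi_\ini,\dot\Phi_\ini)\in\cD^s$. Then \eqref{eq:life} holds and, for all $0<T_1<T^\nl_{\min}$ and $0<T_2<T^\nl_{\max}$,
\[
\lim_{m_\sigma,m_\omega\to\infty}\|\Psi-\Psi_\nl\|_{\cC([-T_1,T_2],H^s)}=0.
\]
\end{theorem}

As in \cite{LLRS}, the initial fields are arbitrary, no smallness is assumed, and the two masses tend to infinity independently. The proof is given in Section~\ref{sec:conv}. Its core is a local well-posedness theory that is uniform in the masses. This reduces the problem to smooth data, for which we use the theorem of \cite{LLRS} just quoted.

\subsection{Failure of convergence}

Equation \eqref{eq:nld} is locally well posed in $H^s$ for all $s>1$ \cite{EV}. For $m>0$ and $\gamma_\omega=0$, small data lead to global solutions which scatter, in $H^s$ with $s>1$ \cite{MNO} and in $H^1$ \cite{BH15}. One might therefore expect Theorem~\ref{thm:conv} to hold for all $s>1$, and to hold uniformly in time for small data. Both expectations are wrong.

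\begin{theorem}\label{thm:fail}
Let $s>1$ and $\gamma_\sigma,\gamma_\omega\geq0$, not both zero. There are masses $M^{(k)}\to\infty$, times $t_k>0$ with
\[
t_k\to0\quad\text{if }s<\tfrac32,\qquad\qquad t_k\to\infty\quad\text{if }s\geq\tfrac32,
\]
and a dense set of data in $\cD^s$ for which the solutions $\Psi^{(k)}$ of \eqref{eq:dkg} with $m_\sigma=m_\omega=M^{(k)}$ satisfy
\[
\lim_{k\to\infty}\ \sup_{0\leq t\leq t_k}\|\Psi^{(k)}(t)\|_{H^r}=\infty\qquad\text{for every }0<r\leq s.
\]
Here the supremum is understood as $+\infty$ if $T_{\max}\leq t_k$.
\end{theorem}

For $1<s<\frac32$ and these data, either $\liminf T_{\max}=0$, or the spinors are unbounded in $\cC([0,T_2],H^r)$ for all small $T_2>0$ and all $r>0$. Hence, among the exponents $s>1$, the conclusion of \cite{LLRS} holds for all data in $\cD^s$ \emph{if and only if} $s\geq\frac32$. For $s\geq\frac32$ the dense set contains arbitrarily small data. So the compact interval in Theorem~\ref{thm:conv} cannot be replaced by $[0,\infty)$, even when $\Psi_\nl$ scatters.

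Theorem~\ref{thm:fail} is proved in Section~\ref{sec:fail}. We do not decide whether the solutions actually blow up before $t_k$, nor whether convergence in $L^2$ alone survives below $H^{3/2}$. We also do not treat the many-body equations considered in \cite{LLRS}.

\subsection{Heuristics}

Consider one field, of mass $M$. In space-time Fourier variables, its response to the source $\rho$ is $c\rho$ multiplied by $M^2/(M^2+|\xi|^2-\tau^2)$. Passing to \eqref{eq:nld} means replacing this factor by $1$, which is far from correct near the mass shell $\tau^2=M^2+|\xi|^2$. A Dirac wave $\Psi_\lambda$ of positive energy and frequency $\lambda$, together with one of negative energy and frequency $N\gg\lambda$, produces a source on the mass shell when $\lambda N\sim M^2$. Along a light ray, the amplitudes $a$ and $b$ of the spinor and the field at frequency $N$ then obey, schematically,
\[
\dot a=\Psi_\lambda b,\qquad \dot b=\lambda\overline{\Psi_\lambda}\,a.
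\]
They grow exponentially, at the rate $\lambda^{1/2}|\Psi_\lambda|$. Now a wave of size one in $H^s$ can keep the amplitude $\lambda^{1-s}$ along a light ray for a unit time, even when it travels in the opposite direction, provided its \emph{focus} moves along the ray. The growth rate is then $\lambda^{3/2-s}$, which is bounded exactly when $s\geq\frac32$.

Waves with such a moving focus are Brittingham's focus wave modes \cite{Bri}, and the same geometry is used for Raman amplification in plasmas \cite{Tur}. For fixed masses, the resonance is the one that separates the non-resonant theory of Bejenaru and Herr \cite{BH17} from the resonant theory of Candy and Herr \cite{CH}. Resonances that escape to infinite frequency in a singular limit were handled, for Zakharov-type systems, by Masmoudi and Nakanishi \cite{MN}. Instabilities of oscillating solutions caused by resonances are studied in general by Lu and Texier \cite{LT}. Our passage from linear to nonlinear instability uses the fastest growing mode, as in Guo and Strauss \cite{GS}.

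\section{The convergence result}\label{sec:conv}

\subsection{Functional setting}

The letters $N,N_0,N_1,N_2$ denote elements of $\{1,2,4,\dots\}$. We write $f_N=P_Nf$ for the sharp Fourier projection to $N/2<|\xi|\leq N$, or to $|\xi|\leq1$ if $N=1$. We abbreviate $L^p(\R,L^q(\R^3))$ by $L^pL^q$, and $\widetilde u(\tau,\xi)=\iint e^{i(t\tau-x\cdot\xi)}u\,dt\,dx$. We fix an even function $\chi\in\cC_c^\infty([-2,2],[0,1])$ equal to $1$ on $[-1,1]$. Recall the Strichartz estimate \cite{GV}
\begin{equation}\label{eq:str}
\|e^{\pm it|\nabla|}f_N\|_{L^qL^\infty}\lesssim N^{\frac32-\frac1q}\|f_N\|_{L^2},\qquad 2<q\leq\infty.
\end{equation}

We first collect the standard facts about fixed masses.

\begin{proposition}\label{prop:exist}
Let $s>1$.
\begin{enumerate}[label=(\roman*)]
\item Equations \eqref{eq:dkg} and \eqref{eq:nld} have unique maximal solutions.
\item Higher Sobolev regularity of $\Psi_\nl$ persists on its whole interval of existence. If $I\ni0$ is a compact subinterval and $\Psi_\ini^n\to\Psi_\ini$ in $H^s$, then $\Psi^n_\nl$ exists on $I$ for large $n$, and converges to $\Psi_\nl$ in $\cC(I,H^s)\cap L^2(I,L^\infty)$.
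\item Two solutions of \eqref{eq:dkg} in a backward light cone, whose data agree on its base, agree in the cone.
\end{enumerate}
\end{proposition}

Existence and (ii) follow by contraction in $\cC H^s\cap L^qL^\infty$, with $q>2$ and $s>\frac32-\frac1q$, as in \cite{EV}. One uses \eqref{eq:str} and $\|fg\|_{H^s}\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty}$, and treats the mass terms as perturbations. For uniqueness and (iii), let $(y,\varphi)$ be the difference of two solutions, and $\mathbf e=|y|^2+|\nabla_{t,x}\varphi|^2+|\varphi|^2$. Since $\Phi\cdot B$ is Hermitian, $\partial_t\mathbf e+\dive\mathbf f\leq C(1+|\Psi_1|+|\Psi_2|)\mathbf e$ with a flux $|\mathbf f|\leq\mathbf e$, and Gronwall's lemma applies.

In the rest of this section $s\geq\frac32$, the masses $m_\sigma,m_\omega$ are at least $1$, and implicit constants depend only on $s,m,\gamma_\sigma,\gamma_\omega$. We drop the index $j$ when dealing with one field, and define the Fourier multipliers and numbers
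\[
\Lambda=\sqrt{M^2+|\xi|^2},\qquad \mu=\frac{M^2}{\Lambda},\qquad \mu_N=\frac{M^2}{\sqrt{M^2+N^2}}.
\]
On the support of $P_N$ we have $\mu_N\leq\mu\leq2\mu_N$. The function $\mu$ measures both the strength of the coupling and the distance from the mass shell to the light cone. Indeed, $Z=\Phi+i\Lambda^{-1}\partial_t\Phi$ solves
\begin{equation}\label{eq:Z}
(i\partial_t-\Lambda)Z=-c\,\mu\rho,\qquad\text{and}\qquad \Lambda-|\xi|\geq\mu/2.
\end{equation}
We measure $Z$ in the mass-dependent norm
\[
\|Z\|_\cE=\|(1+\mu)^{-1/2}Z\|_{H^s}+\|Z\|_\cB,\qquad \|Z\|_\cB=\sum_NN\|Z_N\|_{L^2},
\]
summed over the five fields. For fixed masses it is equivalent to the $H^s$ norm, and uniformly in the masses
\begin{equation}\label{eq:Edata}
\|Z\|_\cE\lesssim\|\Phi\|_{H^s}+\|\partial_t\Phi\|_{H^{s-1}}.
\end{equation}

We shall solve the equations for $|t|\leq1/\kappa$, with $\kappa\geq1$ large. Let $h(\xi)$ be a real radial function and $L\in\{\kappa,2\kappa,4\kappa,\dots\}$. We denote by $Q_L$ the Fourier projection to $L/2<|\tau-h(\xi)|\leq L$, or to $|\tau-h(\xi)|\leq\kappa$ if $L=\kappa$, and set
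\begin{gather*}
\|u\|_{X_h}=\sum_LL^{\frac12}\|Q_Lu\|_{L^2L^2},\qquad \|F\|_{Y_h}=\sum_LL^{-\frac12}\|Q_LF\|_{L^2L^2},\\
\|u\|_{X'_h}=\kappa^{-\frac12}\big\|(\kappa+|\tau-h|)\widetilde u\big\|_{L^2}.
\end{gather*}
These three norms do not increase when the modulus of the Fourier transform is decreased. We write $\|\cdot\|_*$ for the norm of $L^2L^2+L^{4/3}L^2$.

\begin{lemma}\label{lem:lin}
The following hold uniformly in $h$ and $\kappa$.
\begin{enumerate}[label=(\roman*)]
\item $X_h\subset\cC(\R,L^2)$, and $\|u\|_{L^pL^2}\lesssim\kappa^{-1/p}\|u\|_{X_h}$ for $2\leq p\leq\infty$.
\item $\|Q_LF\|_{L^2L^2}\lesssim L^{1/4}\|F\|_*$, and $\|F\|_{Y_h}\lesssim\min\big(\kappa^{-1/4}\|F\|_*,\ \kappa^{-1/2}\|F\|_{L^2L^2}\big)$.
\item If $(i\partial_t-h)u=F$, then
\[
\|\chi(\kappa t)u\|_{X_h}\lesssim\|u(0)\|_{L^2}+\|F\|_{Y_h},\quad \|\chi(\kappa t)u\|_{X_h'}\lesssim\|u(0)\|_{L^2}+\kappa^{-\frac12}\|F\|_{L^2L^2}.
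\]
\item $\|u_N\|_{L^4L^\infty}\lesssim N^{5/4}\|u_N\|_{X_{\pm|\xi|}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $e^{ith}$ reduces (i)--(iii) to $h=0$. Then (i) and (ii) follow from Bernstein's inequality in $t$. In (iii) we may rescale to $\kappa=1$, so that $X_0=B^{1/2}_{2,1}(\R,L^2)$. For $L\geq2$ we have $\int_0^tQ_LF=G_L(t)-G_L(0)$ with $\|G_L\|_{X_0}+\|G_L(0)\|_{L^2}\lesssim L^{-1/2}\|Q_LF\|_{L^2L^2}$, and multiplication by $\chi$ is bounded on $X_0$. The term $L=1$ and the second estimate follow from $\|\chi\int_0^tF\|_{H^1(\R,L^2)}\lesssim\|F\|_{L^2L^2}$. For (iv), write $Q_Lu_N=\int_{-L}^Le^{-it\theta}e^{-ith}f_\theta\,d\theta$, where $\int\|f_\theta\|_{L^2}d\theta\lesssim L^{1/2}\|Q_Lu_N\|_{L^2L^2}$, and use \eqref{eq:str}.
\end{proof}

The next lemma is a variant of the bilinear estimates of Klainerman and Machedon \cite{KM} and Selberg \cite{Sel}. What matters here is that $h$ is arbitrary.

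\begin{lemma}\label{lem:bil}
Let $h$ be radial, and $g(\xi)=\pm\sqrt{M^2+|\xi|^2}$ with $0\leq M\lesssim N_2$. Then
\[
\|P_N(u_{N_1}v_{N_2})\|_{L^2L^2}\lesssim N_1(N_2/N)^{1/2}\|u_{N_1}\|_{X_h}\|v_{N_2}\|_{X_g}.
\]
The same bound holds if either factor is conjugated.
\end{lemma}

\begin{proof}
Conjugation only changes the sign of $h$ or $g$. For $N=1$, use Bernstein's inequality and $\|uv\|_{L^2L^1}\leq\|u\|_{L^\infty L^2}\|v\|_{L^2L^2}$. Let $N\geq2$, and let the factors have modulations $L_1,L_2$. Put $L=\max(L_1,L_2)$. By the Cauchy-Schwarz inequality in Fourier space, it suffices to show that, for $|\xi|\sim N$ and $\tau\in\R$, the set
\[
\big\{\eta:\ |\eta|\leq N_1,\ |\xi-\eta|\leq N_2,\ |\tau-h(\eta)-g(\xi-\eta)|\leq2L\big\}
\]
has measure $\lesssim LN_1^2N_2/N$. The integration over the time frequency contributes the remaining factor $\min(L_1,L_2)$. Fix $r=|\eta|$, and let $z$ be the cosine of the angle between $\eta$ and $\xi$. The condition $|\xi-\eta|\leq N_2$ defines an interval of $z$, on which $h(\eta)$ is constant and $|\partial_zg(\xi-\eta)|=r|\xi|/|g(\xi-\eta)|\gtrsim rN/N_2$. The measure is therefore $\lesssim\int_0^{N_1}r^2\,\frac{LN_2}{rN}\,dr$.
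\end{proof}

Let $\Pi_\pm=\frac12(1\pm\bm\alpha\cdot\xi/|\xi|)$. For spinors $\psi$ and $F$ we set
\begin{gather*}
x_N=\sum_\pm\|\Pi_\pm\psi_N\|_{X_{\pm|\xi|}},\qquad x'_N=\sum_\pm\|\Pi_\pm\psi_N\|_{X'_{\pm|\xi|}},\\
\|\psi\|_\cX=\|N^sx_N\|_{\ell^2_N}+\sum_NNx'_N,\\
\|F\|_\cY=\sum_\pm\big\|N^s\|\Pi_\pm F_N\|_{Y_{\pm|\xi|}}\big\|_{\ell^2_N}+\kappa^{-\frac12}\sum_NN\|F_N\|_{L^2L^2}.
\end{gather*}
For $d>0$ we split $\psi=\psi^{\leq d}+\psi^{>d}$, where $\psi^{\leq d}$ is obtained by restricting the Fourier transform of each $\Pi_\pm\psi$ to $|\tau\mp|\xi||\leq d$. If $\|\psi\|_\cX\lesssim1$, then
\begin{gather}
\sum_N\big(\|\psi_N\|_{L^4L^\infty}+\|\psi_N^{\leq d}\|_{L^4L^\infty}\big)\lesssim1,\qquad\sum_{N>d}Nx_N\lesssim(1+d)^{-\frac12},\label{eq:s1}\\
\|\psi_N^{>d}\|_{L^2L^2}\lesssim\min\big(d^{-\frac12}x_N,\ \kappa^{\frac12}d^{-1}x_N'\big),\label{eq:s2}\\
\sum_{N\leq d}\|\psi_N^{>d}\|_{L^2L^\infty}\lesssim\kappa^{\frac14}d^{-\frac12}.\label{eq:s3}
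\end{gather}
The first two lines follow from Lemma~\ref{lem:lin}(iv), the definitions and $s\geq\frac32$. For \eqref{eq:s3}, Bernstein's inequality and the geometric mean of the two bounds in \eqref{eq:s2} give $\|\psi_N^{>d}\|_{L^2L^\infty}\lesssim\kappa^{1/4}N^{1/4}d^{-3/4}$.

\subsection{Well-posedness and uniform estimates}

We begin by showing that the densities are small away from the light cone.

\begin{lemma}\label{lem:rho}
Let $\|\psi\|_\cX,\|\phi\|_\cX\leq1$ and $\rho=\langle\psi,B_j\phi\rangle$. There are sequences with $\|a_N\|_{\ell^2}+\|b_N\|_{\ell^1}\lesssim1$ such that $\|\rho_N\|_{L^2L^2}\leq\kappa^{-1/4}N^{-s}a_N$, and such that the following holds. For all $N$ and $d>0$ there is a function $F_{N,d}$ with $\widetilde F_{N,d}=\widetilde\rho_N$ on the set $\{||\tau|-|\xi||>4d\}$, and
\[
\|F_{N,d}\|_*\leq\min\big(d^{-\frac12}N^{-s}a_N,\ \kappa^{\frac12}d^{-1}N^{-1}b_N\big).
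\]
\end{lemma}

\begin{proof}
Let $x_N,x'_N$ be the sums of these quantities for $\psi$ and $\phi$. By symmetry we need only consider the terms $P_N\langle\psi_{N_1},B_j\phi_{N_2}\rangle$ with $N_1\leq N_2$. All sums below are restricted to $N_1\leq N_2$ and $N_2\geq N/2$. Define
\begin{align*}
a_N&=C\sum_{N_2}\Big(\frac N{N_2}\Big)^{s-\frac12}N_2^sx_{N_2},\\
b_N&=C\sum_{N_2}\Big(\frac N{N_2}\Big)^{\frac12}\Big[N_2x'_{N_2}+\sum_{N_1}\Big(\frac{N_1}{N_2}\Big)^{\frac12}\big((N_1N_2)^{\frac32}x_{N_1}x_{N_2}+N_1x'_{N_1}\big)\Big].
\end{align*}
These sequences have the required summability, by Schur's test. The bound on $\rho_N$ follows by placing $\psi_{N_1}$ in $L^4L^\infty$ and $\phi_{N_2}$ in $L^4L^2$.

If $(\tau,\xi)=(\tau_2,\xi_2)-(\tau_1,\xi_1)$, then
\[
\big||\tau|-|\xi|\big|\leq\big||\tau_1|-|\xi_1|\big|+\big||\tau_2|-|\xi_2|\big|+2|\xi_1|.
\]
Hence the terms $\langle\psi^{\leq d}_{N_1},B_j\phi_{N_2}^{\leq d}\rangle$ with $N_1\leq d$ do not contribute on the set in question. We can take $F_{N,d}=P_N(F_1+F_2+F_3)$, where
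\[
F_1=\sum_{N_1>d}\langle\psi_{N_1},B_j\phi_{N_2}\rangle,\quad F_2=\sum_{N_1\leq d}\langle\psi^{\leq d}_{N_1},B_j\phi^{>d}_{N_2}\rangle,\quad F_3=\sum_{N_1\leq d}\langle\psi^{>d}_{N_1},B_j\phi_{N_2}\rangle.
\]
By Lemma~\ref{lem:bil},
\[
\|P_NF_1\|_{L^2L^2}\lesssim\sum_{N_1>d,\,N_2}N_1(N_2/N)^{1/2}x_{N_1}x_{N_2}.
\]
This gives the first bound by \eqref{eq:s1}, and the second upon inserting the factor $N_1/d>1$. By \eqref{eq:s1} and \eqref{eq:s2},
\[
\|F_2\|_{L^{4/3}L^2}\lesssim\sum_{N_2}\min\big(d^{-\frac12}x_{N_2},\ \kappa^{\frac12}d^{-1}x'_{N_2}\big),
\]
which gives both bounds. In $F_3$ we use $\|\phi_{N_2}\|_{L^4L^2}\lesssim\kappa^{-1/4}x_{N_2}$. We place $\psi_{N_1}^{>d}$ in $L^2L^\infty$, either by \eqref{eq:s3}, or by Bernstein's inequality and \eqref{eq:s2}. Thus
\[
\|F_3\|_{L^{4/3}L^2}\lesssim\min\Big(d^{-\frac12}\sum_{N_2}x_{N_2},\ \kappa^{\frac12}d^{-1}\sum_{N_1,N_2}(N_1/N_2)^{\frac32}x'_{N_1}\Big),
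\]
and both bounds follow again.
\end{proof}

We write the field as $Z=Z^f+Z^r$, with a part forced by the source and a resonant part. Let $Z^{f,\pm}$ be the parts of $Z^f$ with $\pm\tau>0$. We set
\begin{gather*}
z_N=(1+\mu_N)^{-\frac12}\|Z^r_N\|_{X_\Lambda},\qquad w_N=N\Big(\|Z_N^r\|_{X_\Lambda}+\sum_\pm\|Z_N^{f,\pm}\|_{X_{\pm|\xi|}}\Big),\\
\tn Z=\|Z^f\|_{L^2H^s}+\|N^sz_N\|_{\ell^2_N}+\kappa^{-\frac14}\sum_Nw_N.
\end{gather*}

\begin{lemma}\label{lem:field}
Let $\rho=\langle\psi,B_j\phi\rangle$ and $Z_\ini\in\cE$. There is a function $Z=Z^f+Z^r\in\cC(\R,\cE)$, with $Z^f$ and $Z^r$ linear in $(Z_\ini,\rho)$, which solves \eqref{eq:Z} for $|t|\leq1/\kappa$ with $Z(0)=Z_\ini$. It satisfies
\[
\tn Z+\kappa^{-\frac14}\|Z\|_{L^\infty\cE}\lesssim\|Z_\ini\|_\cE+\|\psi\|_\cX\|\phi\|_\cX.
\]
\end{lemma}

\begin{proof}
We may assume $\|\psi\|_\cX,\|\phi\|_\cX\leq1$ and $\|Z_\ini\|_\cE\leq1$. Let $\cR=\{|\tau-\Lambda|\leq\mu/4\}$. We define
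\[
\widetilde Z^f=-c\,\frac{\mu}{\tau-\Lambda}\,\mathbf 1_{\cR^c}\,\widetilde\rho.
\]
We let $Z^r$ be $\chi(\kappa t)$ times the solution of \eqref{eq:Z} with data $Z_\ini-Z^f(0)$ and with $\rho$ replaced by its Fourier restriction $\mathbf 1_\cR\rho$.

Since $|\widetilde Z^f|\lesssim|\widetilde\rho|$, Lemma~\ref{lem:rho} gives $\|Z^f\|_{L^2H^s}\lesssim1$. With Lemma~\ref{lem:lin}(ii), it also gives
\begin{align*}
\|Z_N^{f,\pm}\|_{X_{\pm|\xi|}}&\lesssim\kappa^{\frac12}\|\rho_N\|_{L^2L^2}+\sum_{L\geq2\kappa}L^{\frac34}\|F_{N,L/8}\|_*\lesssim\kappa^{\frac14}\big(N^{-s}a_N+N^{-1}b_N\big).
\end{align*}
The Cauchy-Schwarz inequality in $\tau$ shows that $\|Z_N^f\|_{L^\infty L^2}\lesssim\mu_N^{1/2}N^{-s}a_N$. The last two bounds control the two parts of the norm of $Z^f(t)$ in $\cE$, by $C\kappa^{1/4}$ and $C$ respectively.

On $\cR$ we have $\tau-|\xi|\geq\mu/4$, by \eqref{eq:Z}. So Lemma~\ref{lem:rho} with $d=\mu_N/20$ yields
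\[
\|\mu\mathbf 1_\cR\rho_N\|_{Y_\Lambda}\lesssim\mu_N\kappa^{-\frac14}\|F_{N,d}\|_*\lesssim\min\big(\mu_N^{\frac12}N^{-s}a_N,\ \kappa^{\frac14}N^{-1}b_N\big).
\]
The bounds on $Z^r$ now follow from Lemma~\ref{lem:lin}(iii) and (i).
\end{proof}

\begin{lemma}\label{lem:prod}
We have $\|ZB_j\psi\|_\cY+\|\overline ZB_j\psi\|_\cY\lesssim\kappa^{-1/4}\,\tn Z\,\|\psi\|_\cX$.
\end{lemma}

\begin{proof}
Let $\tn Z=\|\psi\|_\cX=1$. We omit the matrix $B_j$. The argument applies equally to $Z$ and $\overline Z$.

We start with the second part of the norm of $\cY$. For $N\leq4N_0$ we use H\"older's inequality and \eqref{eq:s1}. For $N>4N_0$ only frequencies $\sim N$ of $\psi$ contribute, and we apply Bernstein's inequality to $Z_{N_0}$. This gives
\[
\|P_N(Z_{N_0}\psi)\|_{L^2L^2}\lesssim\min\big(1,(N_0/N)^{\frac32}\big)\|Z_{N_0}\|_{L^4L^2}.
\]
Hence $\sum_NN\|P_N(Z\psi)\|_{L^2L^2}\lesssim\kappa^{-1/4}\sum_{N_0}w_{N_0}\lesssim1$, which suffices.

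For the first part we estimate $P_N(Z_{N_0}\psi_{N_1})$ in $Y=Y_{\pm|\xi|}$. If $N_0\leq N_1/8$, then $N\sim N_1$. Lemma~\ref{lem:bil}, applied to the three pieces of $Z_{N_0}$, bounds the $L^2L^2$ norm by $Cw_{N_0}x_{N_1}$. The sum over $N_0$ is thus $\lesssim\kappa^{-1/2}\kappa^{1/4}x_{N_1}$ in $Y$, as required.

Now let $N_1<8N_0$, so that $N\lesssim N_0$. By Schur's test it suffices to bound the sum over $N_1$, in $Y$, by
\[
C\kappa^{-\frac14}(N_0/N)^{\frac12}\big(\|Z^f_{N_0}\|_{L^2L^2}+z_{N_0}\big).
\]
For $Z^f_{N_0}$, estimate the product in $L^{4/3}L^2$ using \eqref{eq:s1}. For $Z^r_{N_0}$, put $d=\mu_{N_0}/20$, so that $\|Z^r_{N_0}\|_{X_\Lambda}\sim(1+d)^{1/2}z_{N_0}$.

\emph{Case $N_1>d$.} Then $N_0\gtrsim\mu_{N_0}$, which forces $M\lesssim N_0$. Lemma~\ref{lem:bil} and \eqref{eq:s1} give
\[
\sum_{N_1>d}\|P_N(\psi_{N_1}Z^r_{N_0})\|_{L^2L^2}\lesssim(N_0/N)^{\frac12}(1+d)^{\frac12}z_{N_0}\sum_{N_1>d}N_1x_{N_1}\lesssim(N_0/N)^{\frac12}z_{N_0}.
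\]

\emph{Case $N_1\leq d$.} Now $d\geq1$. Split $Z^r_{N_0}=Z^>+Z^\leq$ according to whether $|\tau-\Lambda|>d$ or not. Then
\[
\|Z^>\|_{L^2L^2}\lesssim z_{N_0},\qquad\|Z^\leq\|_{L^4L^2}\lesssim\kappa^{-\frac14}d^{\frac12}z_{N_0}.
\]
By \eqref{eq:s1} and \eqref{eq:s3}, the sums over $N_1$ of $Z^>\psi_{N_1}$ and of $Z^\leq\psi_{N_1}^{>d}$ are $\lesssim z_{N_0}$ in $L^{4/3}L^2$. Finally, by \eqref{eq:Z}, the Fourier support of $Z^\leq\psi_{N_1}^{\leq d}$ satisfies
\[
|\tau|-|\xi|\geq\tfrac12\mu_{N_0}-2d-2N_1\geq6d.
\]
Its norm in $Y$ is therefore $\lesssim d^{-1/2}\|Z^\leq\|_{L^4L^2}\|\psi_{N_1}^{\leq d}\|_{L^4L^\infty}$. By \eqref{eq:s1}, this sums to $O(\kappa^{-1/4}z_{N_0})$.
\end{proof}

\begin{proposition}\label{prop:unif}
For every $R>0$ there are $T_R,C_R>0$, independent of $m_\sigma,m_\omega\geq1$, with the following property. If $\|(\Psi_\ini,Z_\ini)\|_{H^s\times\cE}\leq R$, the solution of \eqref{eq:dkg} exists on $[-T_R,T_R]$. On this set of data, the solution map is $C_R$-Lipschitz from $H^s\times\cE$ to $\cC([-T_R,T_R],H^s\times\cE)$.
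\end{proposition}

\begin{proof}
For $\psi\in\cX$, let $Z_j$ be given by Lemma~\ref{lem:field} with $\rho=\rho_j(\psi)$, and let $\Phi_j=\re Z_j$. Let $\mathcal T\psi$ be $\chi(\kappa t)$ times the solution of
\[
(i\partial_t+i\bm\alpha\cdot\nabla)u=m\beta\psi+(\Phi\cdot B)\psi,\qquad u(0)=\Psi_\ini.
\]
Lemma~\ref{lem:lin} shows that $\|\beta\psi\|_\cY\lesssim\kappa^{-1}\|\psi\|_\cX$. Together with Lemmas~\ref{lem:field} and~\ref{lem:prod}, it gives
\[
\|\mathcal T\psi\|_\cX\leq C\|\Psi_\ini\|_{H^s}+C\kappa^{-\frac14}\big(1+\|Z_\ini\|_\cE+\|\psi\|_\cX^2\big)\|\psi\|_\cX.
\]
These lemmas are multilinear, so the corresponding bounds hold for differences. For $\kappa=\kappa(R)$ large, $\mathcal T$ is a contraction on the ball of radius $2CR$ in $\cX$, and its fixed point is a Lipschitz function of $(\Psi_\ini,Z_\ini)$. The fixed point lies in $\cC H^s\cap L^4L^\infty$ and solves \eqref{eq:dkg} for $|t|\leq T_R=1/\kappa$. The Lipschitz bound for $Z$ is contained in Lemma~\ref{lem:field}.
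\end{proof}

\subsection{Convergence}

To iterate Proposition~\ref{prop:unif}, we need a bound on the fields of smooth solutions which involves only rough norms. We use the reduced variables of \cite{LLRS}.

\begin{lemma}\label{lem:smooth}
Let the data belong to $\bigcap_k\cD^k$, and let $\Psi_\nl$ exist on $I=[-T_1,T_2]$. Suppose that the norm of the data in $\cD^s$ and the norm of $\Psi_\nl$ in $\cC(I,H^s)\cap L^2(I,L^\infty)$ are at most $R_0$. Then
\[
\limsup_{m_\sigma,m_\omega\to\infty}\|Z\|_{\cC(I,\cE)}\leq C(R_0,|I|).
\]
\end{lemma}

\begin{proof}
Fix $k\geq s+2$. By the theorem of \cite{LLRS} and Proposition~\ref{prop:exist}(ii), $\Psi$ exists on $I$ for large masses and converges to $\Psi_\nl$ in $\cC(I,H^{k+2})$. With the inner product antilinear in its first argument,
\[
\partial_t\rho_j=G_j+\sum_l\Phi_l\,q_{jl},\qquad G_j=2\im\langle\Psi,B_jD\Psi\rangle,\quad q_{jl}=2\im\langle\Psi,B_jB_l\Psi\rangle.
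\]
The reduced fields $\underline Z_j=Z_j-c_j\rho_j$ satisfy
\begin{equation}\label{eq:red}
(i\partial_t-\Lambda_j)\underline Z_j=-c_j\Lambda_j^{-1}\Delta\rho_j-ic_jG_j-ic_j\sum_l(\re\underline Z_l+c_l\rho_l)\,q_{jl}.
\end{equation}
By Gronwall's lemma, $Z$ is bounded in $\cC(I,H^k)$ uniformly in the masses. Since $\mu^{-1}\leq\langle\xi\rangle/M$, the first part of $\|Z\|_\cE$ tends to zero. Moreover $\partial_t\Psi$ is bounded in $H^k$, and hence $\partial_tG_j$ is bounded in $H^{k-1}$. In Duhamel's formula for \eqref{eq:red}, the first two terms therefore contribute $O(M_j^{-1})$ in $H^{k-1}\subset\cB$. For $G_j$ this follows from one integration by parts in time.

For the last term we use $\|\rho_l\|_\cB\lesssim\|\rho_l\|_{H^{5/4}}\lesssim\|\Psi\|_{H^{3/2}}^2$ and
\[
\|fg\|_\cB\lesssim\|f\|_\cB\big(\|g\|_{L^\infty}+\|g\|_{H^{3/2}}\big).
\]
The latter is proved by separating $N\leq4N_0$ from $N>4N_0$ in $P_N(f_{N_0}g)$, as in Lemma~\ref{lem:prod}. For $t\geq0$ we obtain
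\[
\|\underline Z(t)\|_\cB\leq\|\underline Z(0)\|_\cB+o(1)+C\int_0^t\big(\|\Psi\|_{L^\infty}+\|\Psi\|_{H^{3/2}}\big)^2\big(\|\underline Z\|_\cB+\|\Psi\|_{H^{3/2}}^2\big)dt',
\]
and similarly for $t\leq0$. The norms of $\Psi$ converge to those of $\Psi_\nl$, so Gronwall's lemma and \eqref{eq:Edata} give the result.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:conv}}

Let $I=[-T_1,T_2]$. Choose data in $\bigcap_k\cD^k$ at distance $\delta_n\to0$ in $\cD^s$ from the given data, and denote the corresponding solutions by $(\Psi^n,Z^n)$ and $\Psi_\nl^n$. By Proposition~\ref{prop:exist}(ii), $\Psi^n_\nl\to\Psi_\nl$ in $\cC(I,H^s)\cap L^2(I,L^\infty)$. By \cite{LLRS} and Lemma~\ref{lem:smooth}, there is $R$ \emph{independent of $n$} such that, for large $n$ and for masses above a threshold depending on $n$,
\[
\|(\Psi^n,Z^n)\|_{\cC(I,H^s\times\cE)}\leq R-1.
\]
We can apply Proposition~\ref{prop:unif} to $(\Psi,Z)$ and $(\Psi^n,Z^n)$ on successive intervals of length $T_R$, as long as their distance is at most $1$. The initial distance is $O(\delta_n)$ by \eqref{eq:Edata}, and $J=\lceil|I|/T_R\rceil$ steps suffice. Take $n$ so large that $(1+C_R)^J\delta_n$ is small. Then $\Psi$ exists on $I$ for all large masses, and $\|\Psi-\Psi^n\|_{\cC(I,H^s)}\lesssim(1+C_R)^J\delta_n$. This proves \eqref{eq:life}. Since $\Psi^n\to\Psi^n_\nl$ in $\cC(I,H^s)$ for fixed $n$, we also have
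\[
\limsup_{m_\sigma,m_\omega\to\infty}\|\Psi-\Psi_\nl\|_{\cC(I,H^s)}\lesssim(1+C_R)^J\delta_n+\|\Psi^n_\nl-\Psi_\nl\|_{\cC(I,H^s)}.
\]
The right-hand side tends to zero as $n\to\infty$. \qed

\section{The instability}\label{sec:fail}

In this section $(\gamma_\sigma,\gamma_\omega)\neq(0,0)$ and $m_\sigma=m_\omega=M$. All parameters are tied to a small amplitude $\eps$ by
\[
\ell=\log(1/\eps),\qquad M=e^{\ell^2},\qquad T=\ell^4/\eps.
\]
Theorem~\ref{thm:fail} will follow from the next statement by scaling.

\begin{proposition}\label{prop:infl}
Let $q\geq2$ be an integer and $m_0\geq0$. For small $\eps$ and all $m\in[0,m_0]$, there are data supported in $\{|x|\leq2T\}$ with
\begin{equation}\label{eq:small}
\|\psi_\ini\|_{H^q}\lesssim\eps^{\frac12}\ell^{10},\qquad\|(\Phi_\ini,\dot\Phi_\ini)\|_{H^q}\lesssim\eps^{\frac32}\ell^{10},
\end{equation}
and with the following property. Every solution $(\psi,\Phi)$ of \eqref{eq:dkg} on $[0,T]$ whose data agree with these on $\{|x|\leq2T\}$ satisfies
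\[
\sup_{0\leq t\leq T}\|\psi(t)\|_{H^r}\geq c_r\,\eps^{-2}\qquad\text{for all }0<r\leq1,
\]
where $c_r>0$ does not depend on $\eps$.
\end{proposition}

Throughout the proof, estimates involve a fixed number $n$ of derivatives, which may be taken as large as we wish compared with $q$. Constants may depend on $n$, $m_0$, $\gamma_\sigma$ and $\gamma_\omega$, and $\eps$ is small in terms of them. A function is called \emph{negligible} on a set if its space-time derivatives, up to any prescribed order, are $O(M^{-k})$ there for every $k$.

For $f(x)=\int e^{ix\cdot\zeta}d\nu(\zeta)$, with $\nu$ a measure on $\R^d$, we use the norms
\[
\|f\|_{\cA^n}=\int\langle\zeta\rangle^nd|\nu|,\qquad\|f\|_\cG=\int e^{|\zeta|^{3/4}}d|\nu|.
\]
Both spaces are algebras, and $\cG\subset\cA^n\subset\cC^n_b$. Bounded Fourier multipliers act on them with norm at most the supremum of the symbol. The norms do not increase under restriction to a coordinate hyperplane, nor when coordinates are divided by numbers $\geq1$. We choose $\chi$ in the Gevrey class of order $\frac54$, so that $\chi\in\cG$.

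\subsection{The background solution}

Let
\begin{gather*}
u=t+x_3,\qquad v=t-x_3,\qquad x_\perp=(x_1,x_2),\\
\pi_R=\tfrac12(1+\alpha_3),\qquad\pi_L=\tfrac12(1-\alpha_3),\qquad D_\perp=-i\alpha_1\partial_1-i\alpha_2\partial_2+m\beta.
\end{gather*}
The matrices $B_0,B_1,B_2$ exchange the ranges of $\pi_R$ and $\pi_L$. With $\psi_{R/L}=\pi_{R/L}\psi$ and $W_\perp=\sum_{j\leq2}\Phi_jB_j$, the system \eqref{eq:dkg} reads
\begin{equation}\label{eq:null}
\begin{aligned}
&2i\partial_u\psi_R=(D_\perp+W_\perp)\psi_L+(\Phi_4+\Phi_3)\psi_R,\\
&2i\partial_v\psi_L=(D_\perp+W_\perp)\psi_R+(\Phi_4-\Phi_3)\psi_L,\\
&(\Box+M^2)\Phi_j=2c_jM^2\re\langle\psi_L,B_j\psi_R\rangle\qquad(j\leq2),\\
&(\Box+M^2)(\Phi_4\pm\Phi_3)=2\gamma_\omega M^2|\psi_{L/R}|^2.
\end{aligned}
\end{equation}
Fix a unit spinor $e_0=\pi_Le_0$, and a function $h$ on $\R^2$ with $\widehat h\in\cC_c^\infty$ and $h(0)=1$. Since $D_\perp^2=m^2-\Delta_\perp$, the focus wave mode
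\[
p=e^{-iu/2}(1+D_\perp)\,\phi(v,x_\perp)\,e_0,\qquad\phi(v,\cdot)=e^{-\frac{iv}2(m^2-\Delta_\perp)}h,
\]
solves the free Dirac equation. Its Fourier transform is a finite measure with compact support, so $\|p\|_\cG\lesssim1$. The norms of $\phi(v,\cdot)$ in $H^k(\R^2)$ do not depend on $v$. Hence each derivative of $p$ at $t=0$ is $O(T^{1/2})$ in $L^2(|x|\leq2T)$.

\begin{lemma}\label{lem:back}
The system \eqref{eq:dkg} has a solution $(\psi^0,\Phi^0)=(\psi^1,\Phi^1)+(\psi^2,\Phi^2)$ on $|t|\leq T$, where $(\psi^2,\Phi^2)$ is negligible and
\[
\|\psi^1-\eps p\|_{\cG(\R^4)}\lesssim\eps^3T,\qquad\|\Phi^1\|_{\cG(\R^4)}\lesssim\eps^2.
\]
Its Cauchy data at $t=0$, multiplied by $\chi(|x|/T)$, satisfy \eqref{eq:small}.
\end{lemma}

\begin{proof}
Let $K$ be the multiplier with symbol $M^2(M^2+|\xi|^2-\tau^2)^{-1}\mathbf 1_{|\tau|\leq M/2}$, which is real, even and bounded by $\frac43$. Consider
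\[
\psi^1(t)=\eps p(t)-i\int_0^{4T}e^{-i\theta D}\big[\chi(\cdot/T)(\Phi^1\cdot B)\psi^1\big](t-\theta)\,d\theta,\qquad\Phi^1_j=c_jK\rho_j(\psi^1).
\]
The integral in $\theta$ is a Fourier multiplier bounded by $4T$. Since $\eps^2T\to0$, the contraction principle in $\cG$ gives a solution with the stated bounds. For $|t|\leq T$ it solves the Dirac equation in \eqref{eq:dkg}. It solves the field equations with $\rho_j$ replaced by $\rho_j-r_j$, where
\[
r_j=\mathbf 1_{|\tau|>M/2}\,\rho_j(\psi^1),\qquad\|r_j\|_{\cA^n}\lesssim e^{-\frac12M^{3/4}}.
\]

Let $(\psi^2,\Phi^2)$ be the correction with zero Cauchy data at $t=0$ that turns $(\psi^1,\Phi^1)$ into an exact solution. It exists locally in time in $\cA^n(\R^3)$. Put
\[
f(t)=\|\psi^2(t)\|_{\cA^n}+M^{-\frac12}\|(\Phi^2+i\Lambda^{-1}\partial_t\Phi^2)(t)\|_{\cA^n}.
\]
By \eqref{eq:Z} and $\mu\leq M$, as long as $f\leq1$ we have
\[
f(t)\lesssim M^{\frac12}\Big|\int_0^t\big(f(t')+e^{-\frac12M^{3/4}}\big)dt'\Big|.
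\]
As $M^{1/2}T=o(M^{3/4})$, the correction exists for $|t|\leq T$, and $f\leq e^{-M^{3/4}/3}$. By the equations, time derivatives cost only powers of $M$. So the correction is negligible.

At $t=0$, the space-time derivatives of $\psi^1$ are $O(\eps)$ in $L^\infty$. In $L^2(|x|\leq2T)$ they are $O(\eps T^{1/2}+\eps^3T^{5/2})=O(\eps^{1/2}\ell^{10})$. The symbol of $K-1$ is $O(M^{-2}|(\tau,\xi)|^2)$, so $\Phi_j^1=c_j\rho_j(\psi^1)+O(M^{-2})$ in $\cA^n$. The bounds \eqref{eq:small} follow.
\end{proof}

\subsection{Change of frame}

We now combine a dilation with a Lorentz boost. Define coordinates $(t',x')$ and new unknowns by
\begin{gather*}
t'+x_3'=u,\qquad t'-x_3'=M^2v,\qquad x'_\perp=Mx_\perp,\\
\psi_L'=\psi_L,\qquad\psi'_R=M^{-1}\psi_R,\qquad\Phi_j'=M^{-1}\Phi_j\quad(j\leq2),\\
\Phi_4'+\Phi_3'=\Phi_4+\Phi_3,\qquad\Phi'_4-\Phi'_3=M^{-2}(\Phi_4-\Phi_3).
\end{gather*}
This preserves light cones and their orientation. We have $\Box=M^2\Box'$ and $dt'dx'=M^4dt\,dx$. By \eqref{eq:null}, the primed unknowns solve \eqref{eq:dkg} with Dirac mass $m/M$ and field mass $1$.

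In this frame the background is almost a plane wave. Let
\[
\Theta=\chi\Big(\frac{20t'}T\Big)\chi\Big(\frac{20x_3'}T\Big)\chi\Big(\frac{|x_\perp'|}{\eps M}\Big),\quad E=\Theta\,\big(e^{iu/2}\psi^{0\prime}-\eps e_0\big),\quad W=\Theta\,\Phi^{0\prime}\cdot B+\frac mM\beta.
\]
On the support of $\Theta$ we have $|t|\leq T$, $|v|\leq TM^{-2}$ and $|x_\perp|\leq2\eps$. In the primed coordinates,
\begin{equation}\label{eq:EW}
\|E\|_{\cA^n(\R^4)}+\|W\|_{\cA^n(\R^4)}\lesssim\eps^2\ell^4.
\end{equation}
To see this, note that passing to the primed variables is uniformly bounded on $\cA^n$. So $\psi^1-\eps p$, $\Phi^1$, $\eps p_R'$ and the negligible correction are all acceptable. There remains $\eps\Theta(\phi-1)e_0$. After rescaling the support of $\Theta$ to unit size, all derivatives of $\Theta(\phi-1)$ are $O(\eps)$, because $\phi(0,0)=1$. Hence $\|\Theta(\phi-1)\|_{\cA^n}\lesssim\eps$.

We look for a solution of the form
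\begin{equation}\label{eq:ansatz}
\psi'=\psi^{0\prime}+e^{-iu/2}y,\qquad\Phi'=\Phi^{0\prime}+\varphi.
\end{equation}
\emph{Until the end of Section~\ref{sec:growth} we work in the primed coordinates and omit the primes.} Where $\Theta=1$, the equations for the perturbation are
\begin{equation}\label{eq:pert}
\left\{\begin{aligned}
&i\partial_ty=(-i\bm\alpha\cdot\nabla-\pi_R+W)y+(\varphi\cdot B)(\eps e_0+E+y),\\
&(\Box+1)\varphi_j=c_j\big(2\re\langle\eps e_0+E,B_jy\rangle+\langle y,B_jy\rangle\big).
\end{aligned}\right.
\end{equation}
We shall solve \eqref{eq:pert} on all of $\R^3$. By the \emph{linear system} we mean \eqref{eq:pert} without $E$, $W$ and the quadratic terms. Put
\[
\zeta=\langle\nabla\rangle^{\frac12}\varphi+i\langle\nabla\rangle^{-\frac12}\partial_t\varphi,\qquad U=(y,\overline y,\zeta,\overline\zeta)\in\C^{18}.
\]
The linear system becomes $\partial_tU=\cL(-i\nabla)U$, where
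\begin{gather*}
\cL(\xi)=\cL_0(\xi)+\eps\langle\xi\rangle^{-\frac12}\cL_1,\\
\cL_0(\xi)=\mathrm{diag}\big(-iH(\xi),\ i\overline{H(-\xi)},\ -i\langle\xi\rangle,\ i\langle\xi\rangle\big),\qquad H(\xi)=\bm\alpha\cdot\xi-\pi_R.
\end{gather*}
The matrix $\cL_0$ is skew-Hermitian. The constant matrix $\cL_1$ exchanges the first two blocks with the last two. Complex conjugation followed by the swap within each pair of blocks defines an antilinear map $\cJ$, with $\cJ\cL(\xi)=\cL(-\xi)\cJ$. Let $\sigma$ be the supremum of the real parts of the eigenvalues of $\cL(\xi)$ over all $\xi\in\R^3$.

\begin{lemma}\label{lem:spec}
We have $\sigma\sim\eps$, and
\begin{equation}\label{eq:semi}
\|e^{t\cL(\xi)}\|\lesssim(1+\eps t)^{17}e^{\sigma t}\qquad(t\geq0,\ \xi\in\R^3).
\end{equation}
There are $\xi_*,\tau_*=O(1)$ and a unit vector $U_*$, with first block $y_*$, such that
\[
\cL(\xi_*)U_*=(\sigma-i\tau_*)U_*,\qquad|\tau_*+\xi_{*3}|\gtrsim1,\qquad|\pi_Ry_*|\gtrsim1.
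\]
\end{lemma}

\begin{proof}
The eigenvalue $i$ of $\cL_0(0)$ is semisimple. Its eigenspace consists of the vectors $(y,0,0,\eta)$ with $y=\pi_Ry$ and $\eta\in\C^5$. With $f_j=\pi_RB_je_0$, the compression of $\cL_1$ to this space is
\[
(y,\eta)\longmapsto\Big(-\frac i2\sum_j\eta_jf_j,\ \big(-ic_j\langle f_j,y\rangle\big)_j\Big).
\]
We have $f_3=f_4=0$ and $|f_0|=|f_1|=|f_2|=1$. The square of the compression thus acts on $y$ as
\[
\tfrac12\big(\gamma_\sigma|f_0\rangle\langle f_0|+\gamma_\omega|f_1\rangle\langle f_1|+\gamma_\omega|f_2\rangle\langle f_2|\big),
\]
which is non-negative and not zero. Being off-diagonal, the compression has a pair of real eigenvalues $\pm\theta$ with $\theta>0$. By first-order perturbation theory \cite[Ch.~II, \S2.3]{Kato}, $\cL(0)$ has an eigenvalue $i+\eps\theta+o(\eps)$. On the other hand, all eigenvalues of $\cL(\xi)$ have real part $O(\eps\langle\xi\rangle^{-1/2})$. Hence $\sigma\sim\eps$, and the supremum is attained at some $\xi_*=O(1)$. Then $\tau_*=O(1)$ as well.

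For \eqref{eq:semi}, write $\cL(\xi)$ in an orthonormal basis as a diagonal matrix plus a strictly upper triangular one. The entries of the latter are entries of $\cL+\cL^*$, so they are $O(\eps)$. The Duhamel expansion with respect to this nilpotent part stops after $17$ steps.

Write $U_*=(y_1,y_2,\zeta_1,\zeta_2)$. Applying $\cJ$ if necessary, which changes the signs of $\xi_*$ and $\tau_*$, we may assume $|y_1|\geq|y_2|$. We have
\[
(\sigma-i\tau_*-\cL_0(\xi_*))U_*=\eps\langle\xi_*\rangle^{-\frac12}\cL_1U_*.
\]
Since $\cL_0$ is skew-Hermitian, this gives $\sigma|(y_1,y_2)|\lesssim\eps|(\zeta_1,\zeta_2)|$ and $\sigma|(\zeta_1,\zeta_2)|\lesssim\eps|(y_1,y_2)|$. So $|y_1|\sim|(\zeta_1,\zeta_2)|\sim1$. The last two blocks of the equation now show that $|\tau_*|=\langle\xi_*\rangle+O(\eps)$, whence $|\tau_*+\xi_{*3}|\gtrsim1$. The first block gives $(\tau_*-H(\xi_*))y_1=O(\eps)$. Applying $\pi_L$, we find
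\[
(\tau_*+\xi_{*3})\,\pi_Ly_1=(\alpha_1\xi_{*1}+\alpha_2\xi_{*2})\,\pi_Ry_1+O(\eps).
\]
As $|y_1|\sim1$, this forces $|\pi_Ry_1|\gtrsim1$.
\end{proof}

\subsection{Growth of the perturbation}\label{sec:growth}

Set
\[
t_0=-2/\eps,\qquad T_*=\ell^3/\sigma\sim T/\ell,\qquad\delta=\eps^2e^{-\ell^3},
\]
so that $\delta e^{\sigma T_*}=\eps^2$. Fix $g\in\cC_c^\infty((-1,1))$ with $g\geq0$ and $\int g=1$. Let $U_0=U_*e^{i\xi_*\cdot x+(\sigma-i\tau_*)t}$. The functions $U_0+\cJ U_0$ and $iU_0+\cJ(iU_0)$ are fixed by $\cJ$, so they define two solutions $(y,\varphi)$ of the linear system. We multiply their Cauchy data $(y,\varphi,\partial_t\varphi)$ at time $t_0$ by $\delta g(\eps x_3)$, and call the results the two \emph{seeds}.

Let $y_\lin^{(1)},y^{(2)}_\lin$ be the spinors of the solutions of the linear system with these seeds as data. Then $\frac12(y^{(1)}_\lin-iy_\lin^{(2)})$ belongs to the solution of the complexified system whose Cauchy data are those of $U_0$ multiplied by $\delta g(\eps x_3)$. That solution depends on $x_\perp$ only through the factor $e^{i\xi_{*\perp}\cdot x_\perp}$, and it has compact support in $x_3$. Its Fourier transform in $x_3$ at $\xi_{*3}$ solves the same ordinary differential equation as the amplitude of $U_0$. Therefore
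\begin{equation}\label{eq:mode}
\frac12\int_\R e^{-i\xi_*\cdot x}\big(y_\lin^{(1)}-iy_\lin^{(2)}\big)\,dx_3=\frac\delta\eps\,e^{(\sigma-i\tau_*)t}\,y_*.
\end{equation}

\begin{lemma}\label{lem:nonlin}
For either seed, \eqref{eq:pert} has a solution on $[t_0,T_*+1]\times\R^3$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\|U(t)\|_{\cA^n}\leq\eps$ and $|y-y_\lin|\leq\eps^{5/2}$;
\item $(y,\varphi)$ and $y_\lin$ are supported in $|x_3|\leq t+3/\eps$;
\item $(y,\varphi)$ is negligible on the set $\{u\leq2/\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|U\|_\sigma=\sup_t\delta^{-1}e^{-\sigma t}\|U(t)\|_{\cA^n(\R^3)}$. By \eqref{eq:semi}, $\|U_\lin\|_\sigma\lesssim\ell^{51}$. We use \eqref{eq:semi}, \eqref{eq:EW} and $\delta e^{\sigma t}\lesssim\eps^2$ in Duhamel's formula. The terms omitted from the linear system contribute at most
\[
C\ell^{51}T_*\big(\eps^2\ell^4\|U\|_\sigma+\eps^2\|U\|_\sigma^2\big)
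\]
in the norm $\|\cdot\|_\sigma$, with a corresponding bound for differences. Since $T_*\sim\ell^3/\eps$, the contraction principle gives a solution with $\|U-U_\lin\|_\sigma\leq\eps\ell^C$. This proves (i).

For (ii) and (iii), let $0<\eta<1$ and
\[
\mathbf e=|y|^2+\eta^2\big(|\nabla_{t,x}\varphi|^2+|\varphi|^2\big),\qquad\mathbf f=\langle y,\bm\alpha y\rangle-2\eta^2\sum_j\partial_t\varphi_j\nabla\varphi_j.
\]
Then $|\mathbf f|\leq\mathbf e-\eta^2|\varphi|^2$. The matrices $W$ and $\varphi\cdot B$ are Hermitian, and $|E|+|y|\lesssim\eps$. Hence
\[
\partial_t\mathbf e+\dive\mathbf f\leq C\eps|y|\big(|\varphi|+\eta^2|\partial_t\varphi|\big)\leq C_1\eps\eta\,\mathbf e+C_1\eps\eta^{-1}|\varphi|^2.
\]
This implies finite speed of propagation, also for the linear system, and so (ii).

Now fix $\eta$, independently of $\eps$, such that $C_1\eps\eta\leq\sigma$, and put $\lambda_1=C_1\eps\eta^{-3}$. Recall that $u=t+x_3$. Since $\mathbf e+\mathbf f_3\geq\eta^2|\varphi|^2$, we get
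\[
\partial_t(e^{-\lambda_1u}\mathbf e)+\dive(e^{-\lambda_1u}\mathbf f)\leq\sigma e^{-\lambda_1u}\mathbf e.
\]
We integrate over the backward light cone of a unit ball $\mathsf B$ at time $t$, centred at a point with $u\leq2/\eps$. The lateral flux has the favourable sign. The weight is bounded above on the support of the seed, and bounded below on $\mathsf B$. Thus
\[
\int_{\mathsf B}\mathbf e(t)\,dx\lesssim T_*^3\,\delta^2e^{\sigma T_*}=T_*^3\,\eps^4e^{-\ell^3}.
\]
Interpolating with (i), we find that the spatial derivatives of $(y,\varphi,\partial_t\varphi)$ of order at most $n-2$ are $O(e^{-c\ell^3})$ on $\mathsf B$. The equations give the same bound for the time derivatives. Since $M=e^{\ell^2}$, this proves (iii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:infl}}

We restore the primes. Let $\vartheta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We shall test the solution against
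\begin{gather*}
\Xi=b\;e^{-iu/2}\,e^{i(\xi_*\cdot x'-\tau_*t')}\,\pi_Ry_*,\\
b=g\big(\eps(t'-T_*)+1\big)\,\chi\Big(\frac{4|x'_\perp|}{\eps M}\Big)\,\chi\Big(\frac{x_3'}{2T_*}\Big)\,\vartheta(\eps u).
\end{gather*}
In the original coordinates, the support $O$ of $b$ satisfies
\begin{equation}\label{eq:O}
1/\eps\leq u\leq5T_*,\qquad|v|\leq5T_*M^{-2},\qquad|x_\perp|\leq\eps.
\end{equation}
In particular $0<t\leq3T_*$ on $O$, and its time slices have measure $O(TM^{-2})$.

\emph{Step 1: choice of the seed.} Consider $\iint\langle\Xi,e^{-iu/2}y\rangle\,dt'dx'$. By Lemma~\ref{lem:nonlin}(iii), we may drop the factor $\vartheta(\eps u)$ with an error $O(M^{-1})$. By (i), we may then replace $y$ by $y_\lin$ with an error
\[
O\big(\eps^{5/2}\cdot\eps^{-1}T_*(\eps M)^2\big)=o(\eps^2M^2).
\]
By (ii), the cutoff in $x_3'$ equals $1$ on the support of $y_\lin$. On $O$ we have $\delta e^{\sigma t'}\sim\eps^2$. So \eqref{eq:mode} and $|\pi_Ry_*|\gtrsim1$ show that, for at least one of the two seeds,
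\begin{equation}\label{eq:test}
\Big|\iint\langle\Xi,e^{-iu/2}y\rangle\,dt'dx'\Big|\gtrsim\frac{\eps^2}\eps\cdot\frac1\eps\cdot(\eps M)^2=\eps^2M^2.
\end{equation}
We fix this seed.

\emph{Step 2: the data.} Extend $(y,\varphi)$ by zero to $t'<t_0$. The extension is regular except on $\{t'=t_0,\ |x_3'|\leq1/\eps\}$. There $u<0$ and $v<0$, so this set lies in $\{t<0\}$.

Let $\Omega$ be the union of the backward light cones of the points of $O$, intersected with $\{t\geq0\}$. On $\Omega$ we have $t\leq T$, $|x|\leq T$ and $t'\leq T_*$. At points of $\Omega$ with $t'\geq t_0$, we also have
\[
|x'_\perp|\leq\tfrac12\eps M+T_*+2/\eps\leq\eps M.
\]
Together with Lemma~\ref{lem:nonlin}(ii), this shows that $\Theta=1$ on the support of $(y,\varphi)$ in $\Omega$. Hence \eqref{eq:ansatz}, written in the original variables, is an exact classical solution of \eqref{eq:dkg} on $\Omega$.

Now multiply $(y,\varphi)$ in \eqref{eq:ansatz} by $1-\vartheta(t'-T_*+1)$, which changes nothing on $\Omega$. Take the Cauchy data at $t=0$ in the original variables, and multiply them by $\chi(|x|/T)$. These are the data of the proposition.

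On the support of $(y,\varphi)$ we have $M^2v\geq-3/\eps$. On its intersection with $\{t=0\}$, this gives $u=-v\leq1$. By Lemma~\ref{lem:nonlin}(iii) the perturbation is negligible there, and it remains so in the original variables, which cost only powers of $M$. So \eqref{eq:small} follows from Lemma~\ref{lem:back}.

\emph{Step 3: the lower bound.} Let $(\psi,\Phi)$ be a solution as in the statement. By Proposition~\ref{prop:exist}(iii), it coincides on $\Omega$ with the solution just constructed. In particular,
\[
\pi_R(\psi-\psi^0)=Me^{-iu/2}\pi_Ry\qquad\text{on }O.
\]
We have $|\psi^0|\lesssim\eps$, and $O$ has volume $O(T^2M^{-2})$. Using \eqref{eq:test} and $dt'dx'=M^4dt\,dx$, we obtain
\begin{equation}\label{eq:lower}
\Big|\iint\langle\Xi,\psi\rangle\,dt\,dx\Big|\geq c\,\eps^2M^{-1}-C\eps T^2M^{-2}\gtrsim\eps^2M^{-1}.
\end{equation}

At fixed $t$, we can write $\Xi=e^{i\nu x_3}b_1$ with
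\[
\nu=\tfrac12M^2(\tau_*+\xi_{*3})+O(1),\qquad\|\partial_{x_3}^kb_1\|_{L^2}\lesssim(\eps M^2)^k\,T^{\frac12}M^{-1}.
\]
Here we used \eqref{eq:O}, and the fact that each derivative of $b$ in $t'$ or $x_3'$ gains a factor $\eps$. By Lemma~\ref{lem:spec}, $|\nu|\sim M^2$. We separate the frequencies $|\xi_3|>|\nu|/2$ from the others, and use $k=6$ for the latter. This gives
\[
\|\Xi(t)\|_{H^{-r}}\lesssim(M^{-2r}+\eps^6)\,T^{\frac12}M^{-1}\lesssim_r\eps^6\,T^{\frac12}M^{-1}.
\]
With \eqref{eq:lower}, we conclude that
\[
\sup_{0\leq t\leq T}\|\psi(t)\|_{H^r}\gtrsim_r\eps^{-4}T^{-\frac32}\gtrsim\eps^{-2}.\qed
\]

\subsection*{Proof of Theorem~\ref{thm:fail}}

If $(\psi,\Phi)$ solves \eqref{eq:dkg} with masses $(m/\lambda,M)$, then
\[
\big(\lambda^{1/2}\psi,\ \lambda\Phi\big)(\lambda t,\lambda x)
\]
solves it with masses $(m,\lambda M)$. Let $\eps=2^{-k}$, and
\[
\lambda=\begin{cases}\ell^5/\eps&\text{if }s<\frac32,\\ 1&\text{if }s\geq\frac32,\end{cases}\qquad\quad M^{(k)}=\lambda M,\qquad t_k=T/\lambda.
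\]
Thus $t_k=1/\ell\to0$ in the first case, and $t_k\to\infty$ in the second. Apply Proposition~\ref{prop:infl} with $q\geq\max(2,s)$ and Dirac mass $m/\lambda$, and rescale. This produces data $\mathbf d_k$ supported in $\{|x|\leq2t_k\}$, with
\[
\|\mathbf d_k\|_{\cD^s}\lesssim\big(\lambda^{s-1}\eps^{\frac12}+\lambda^{s-\frac12}\eps^{\frac32}\big)\ell^{10}.
\]
The right-hand side is $O(\eps^{3/2-s}\ell^C)$ in the first case and $O(\eps^{1/2}\ell^{10})$ in the second. In both cases it is summable in $k$.

Let $\mathbf d_0$ be any smooth, compactly supported data. Choose points $x^{(k)}$ such that the balls $\{|x-x^{(k)}|\leq2t_k\}$ are disjoint from each other and from the support of $\mathbf d_0$. The data
\[
\mathbf d=\mathbf d_0+\sum_{k\geq k_0}\mathbf d_k(\cdot-x^{(k)})
\]
form a dense subset of $\cD^s$ as $\mathbf d_0$ and $k_0$ vary.

Let $k\geq k_0$, and suppose that the solution with data $\mathbf d$ and field mass $M^{(k)}$ exists on $[0,t_k]$. After a translation and the inverse scaling, Proposition~\ref{prop:infl} applies to it. For $0<r\leq1$, we get
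\[
\sup_{0\leq t\leq t_k}\|\Psi^{(k)}(t)\|_{H^r}\geq\lambda^{-1}c_r\,\eps^{-2}\geq c_r\,\eps^{-1}\ell^{-5}.
\]
This tends to infinity with $k$, and the case $r>1$ follows from $r=1$. \qed

\begin{remark}
For $s\geq\frac32$ the proof gives $t_k=\ell^4e^\ell$ and $M^{(k)}=e^{\ell^2}$. Thus, for smooth and small data, the approximation can already break down at times that grow more slowly than any power of the mass.
\end{remark}

\end{document}
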